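\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\p}{\partial}
\newcommand{\R}{{\bf R}}
\newcommand{\sgrad}{\mathop{\rm sgrad}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newenvironment{proof}{\noindent{\em Proof.}}{\hfill$\Box$\medbreak}

\title{\sc Cubic surfaces and integrable conservative systems on $S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract.} We show that every oval of a real cubic surface carries
conservative systems with an integral cubic in momenta. This gives a
nine-parameter family of explicit analytic systems on $S^2$, in general without
integrals of lower degree. A second family deforms the case of
Goryachev--Chaplygin. We prove, without any symmetry assumption, that the two
families contain every system whose potential can be varied linearly in two
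functionally independent directions while the cubic part of the integral stays
fixed. When the metric and this cubic part are invariant under rotations, we
determine all admissible smooth potentials.

\section{Introduction}

A {\it conservative system} on a surface has a Hamiltonian
$$H=K+U,\qquad K=\frac12\sum g^{ij}p_ip_j,$$
where $g$ is a smooth Riemannian metric and $U$ is a smooth function. An
{\it integral of degree $m$} is a polynomial of degree $m$ in momenta which
commutes with $H$ and is functionally independent of it. Two Hamiltonians are
{\it equivalent} if a diffeomorphism identifies their kinetic energies up to a
constant factor, and their potentials up to a nonzero constant factor and an
additive constant.

We use the bracket $\{f,f'\}=\sum(f_{p_i}f'_{q_i}-f_{q_i}f'_{p_i})$ and regard
vector fields as functions linear in momenta. The even and odd parts of an
integral commute with $H$ separately. A cubic integral can therefore be taken in
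the form $F=F_3+X$, where $F_3\not\equiv0$ is homogeneous of degree three and $X$
is a vector field. The condition $\{H,F\}=0$ then reads
\begin{equation}
\{K,F_3\}=0,\qquad \{K,X\}+\{U,F_3\}=0,\qquad X(U)=0. \label{basic}
\end{equation}

The classical example on $S^2$ is the case of Goryachev--Chaplygin, see
\cite{BKF}. Selivanova \cite{Se} classified the systems on $S^2$ for which, in
polar coordinates,
\begin{equation}
g=\lambda(r^2)(r^2d\varphi^2+dr^2),\quad U=\rho(r^2)\,r\cos\varphi,\quad
F_3=p_\varphi^3+\kappa p_\varphi K. \label{sel}
\end{equation}
Besides the classical case she obtained families with one and two parameters,
defined by an ordinary differential equation. Explicit examples were given by
Dullin and Matveev \cite{DM}, see also \cite{Ts}. Valent \cite{Va} solved the
problem explicitly for a metric of revolution with
$U=U_0(r)+U_1(r)\cos\varphi$ and $F_3=\alpha p_\varphi^3+\beta p_\varphi K$, and
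found families on $S^2$ with three parameters. To our knowledge, all previously
known nontrivial examples on $S^2$ with a nonconstant smooth potential are of
this form. For constant potential there are also the geodesic flows of
\cite{Ki,MS,DMPS}. Finding and classifying further examples is an open problem
listed in \cite[Section 3]{BMMT}.

Our aim is to remove the ansatz (\ref{sel}). Let $C$ be a cubic polynomial on
$\R^3$ and let $\Sigma$ be a smooth compact component of $\{C=0\}$. On
$T^*\Sigma$ put $v=p\times\nabla C(x)$. We show that for every $a\in\R^3$ the
functions
\begin{equation}
H=\frac12D^2C(x)(v,v)+\langle a,x\rangle,\qquad
F=\frac16D^3C(v,v,v)+\langle a,v\rangle \label{HF}
\end{equation}
commute. For instance, $C=|x|^2-1+\varepsilon x_1x_2x_3$ with small
$\varepsilon\ne0$ gives
$$H=|v|^2+\varepsilon(x_1v_2v_3+x_2v_3v_1+x_3v_1v_2)+\langle a,x\rangle,\qquad
F=\varepsilon v_1v_2v_3+\langle a,v\rangle .$$
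The family (\ref{HF}) has nine essential parameters. A degenerate version of the
construction gives deformations of the case of Goryachev--Chaplygin.

For the converse we keep only one feature of (\ref{sel}): the function
$\cos\varphi$ can be replaced by any combination of $\cos\varphi$ and
$\sin\varphi$. We say that $K$, $F_3\not\equiv0$, two functions $U_1,U_2$ with
$dU_1\wedge dU_2\not\equiv0$, and two vector fields $X_1,X_2$ form a {\it net} if
$F_3+t_1X_1+t_2X_2$ commutes with $K+t_1U_1+t_2U_2$ for all real $t_1,t_2$.
Equivalently,
\begin{equation}
\{K,F_3\}=0,\quad \{K,X_i\}+\{U_i,F_3\}=0,\quad X_i(U_j)+X_j(U_i)=0. \label{net}
\end{equation}
The main result, Theorem \ref{main}, says that every net on $S^2$ comes from one
of our two families. Theorem \ref{rev} treats an arbitrary smooth potential when
$K$ and $F_3$ are invariant under rotations. It contains the classification of
\cite{Se}, and shows that the systems of \cite{Se,DM,Va} which are smooth on
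$S^2$ come from cubic surfaces of revolution. We do not classify all cubic
integrals on $S^2$; the remaining question is stated at the end.

Several ideas below have earlier sources. Linear families of potentials are
standard in the theory of superintegrable systems \cite{KKM}. The
area-preserving vector field attached to a cubic integral is due to Dullin,
Matveev and Topalov \cite{DMT}. Equation (\ref{L}) is a system of Wilczynski
type, and the role of cubic surfaces for such systems is discussed by Ferapontov
\cite{Fe}. Finally, $H=E$ and $F=c$ hold exactly when the line
$t\mapsto(x+tv,t)$ lies on the cubic threefold
$C(x)+t^2(\langle a,x\rangle-E)=ct^3$. For surfaces of lines on cubic threefolds
as Lagrangian submanifolds in another setting, see \cite{DoM}.

Section 2 constructs the examples. Section 3 recovers the cubic surface locally
from a net. Section 4 contains the global classification, and decides when the
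examples have integrals of lower degree and when they are equivalent.

\section{Smooth examples}

For the moment let $C$ be any smooth function near a surface
$\Sigma\subset\R^3$, with $C=0$ and $\nabla C\ne0$ on $\Sigma$. A covector on
$\Sigma$ is represented by a vector $p\in\R^3$ defined modulo $\nabla C$. Hence
$$v=p\times\nabla C(x)$$
is a linear isomorphism $T_x^*\Sigma\to T_x\Sigma$. We write
$$C^{(k)}(x,v)=\frac1{k!}D^kC(x)(v,\dots,v).$$

\begin{lem} The functions $K=C^{(2)}$ and $F_3=C^{(3)}$ on $T^*\Sigma$ satisfy
$$v_i(x_j)+v_j(x_i)=0,\qquad \{K,v_i\}+\{x_i,F_3\}=0,$$
$$\{K,F_3\}=\langle\nabla C,\nabla_vC^{(2)}\times\nabla_vC^{(4)}\rangle .$$
\label{br}
\end{lem}

\begin{proof}
The vector field $v_i$ is the Hamiltonian field of $x_i$ for the Poisson bracket
$\langle\nabla C,\nabla f\times\nabla f'\rangle$ on $\Sigma$. Therefore, on
$T^*\Sigma$,
$$\{x_i,x_j\}=0,\quad \{v_i,x_j\}=\sum_k\epsilon_{ijk}\p_kC,\quad
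\{v_i,v_j\}=\sum_{k,l}\epsilon_{ijk}(\p_k\p_lC)v_l .$$
This gives the first identity. Put $B_k=\nabla_xC^{(k)}=\nabla_vC^{(k+1)}$. For
functions $f,f'$ of $(x,v)$ we get
$$\{f,f'\}=\langle B_0,\nabla_vf\times\nabla_xf'+\nabla_xf\times\nabla_vf'\rangle
+\langle B_1,\nabla_vf\times\nabla_vf'\rangle .$$
Now $\nabla_vK=B_1$, $\nabla_xK=\nabla_vF_3=B_2$ and $\nabla_xF_3=B_3$. Thus
$\{K,v_i\}=\langle B_0,B_2\times e_i\rangle=-\{x_i,F_3\}$ and
$\{K,F_3\}=\langle B_0,B_1\times B_3\rangle$.
\end{proof}

Under a change $x'=Lx+b$, $C'(x')=\kappa C(x)$, we have
$v'=\kappa(\det L)^{-1}Lv$. So $K$ and $F_3$ are multiplied by constants, and
they are unchanged if $\kappa=\det L=1$.

We call $\Sigma$ an {\it oval} of a polynomial $C$ if it is a compact connected
component of $\{C=0\}$ on which $\nabla C\ne0$. On the unit sphere
$|\gamma|=1$ we use the angular momentum $M=\gamma\times p$ and write
$m=(M_1,M_2)$.

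\begin{theo} The following are analytic conservative systems on $S^2$, and $F$ is
an integral of degree three.

{\rm I.} The system (\ref{HF}) on an oval of a polynomial $C$ of degree three,
for any $a\in\R^3$ and a suitable choice of the sign of $C$.

{\rm II.} The system
\begin{align*}
H={}&P\,(M_1^2+M_2^2+4M_3^2)-2\gamma_3M_3\,DP(m)
 +\tfrac12\gamma_3^2D^2P(m,m)\\
 &+a_1\gamma_1+a_2\gamma_2,\\
F={}&(M_1^2+M_2^2)\big(\gamma_3DP(m)-2PM_3\big)+\tfrac16\gamma_3^3D^3P(m,m,m)\\
 &+\gamma_3(a_1M_1+a_2M_2),
\end{align*}
where $P=P(\gamma_1,\gamma_2)$ is any polynomial of degree at most three which is
positive on the circle $\gamma_1^2+\gamma_2^2=1$.

In both cases the potentials corresponding to two independent vectors $a$ form a
net. For $P=1$, system {\rm II} is the case of Goryachev--Chaplygin.
\label{ex}
\end{theo}

\begin{proof}
I. Since $C^{(4)}=0$, Lemma \ref{br} gives (\ref{basic}) and (\ref{net}). Suppose
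that $C^{(2)}(x,v)=0$ for a tangent vector $v\ne0$. Then $C(x+tv)=ct^3$. If
$c=0$, the whole line lies in $\Sigma$. If $c\ne0$, the line meets $\Sigma$ only
once and passes there from one side to the other. Both are impossible for a
compact surface. Hence $K$ is definite, and we choose the sign of $C$ to make it
positive. The surface $\Sigma$ has positive curvature and is a sphere. Its
tangent planes cover $\R^3$, so $F_3\not\equiv0$.

II. Put $\rho=1-x_1^2-x_2^2$ and
\begin{equation}
C=P(x_1,x_2)-\rho\,x_3. \label{nodal}
\end{equation}
Let $\Sigma$ be the graph of $z=P/\rho$ over the disc $\rho>0$. On a chord with
affine parameter $s\in(-1,1)$, the function $z$ is the sum of an affine function
and $A/(1-s)+B/(1+s)$ with $A,B>0$. So $D^2z$ is positive definite, and so is
$C^{(2)}=\frac12\rho D^2z$.

Identify either open hemisphere with $\Sigma$ by $x_1=\gamma_1$, $x_2=\gamma_2$.
Then $\rho=\gamma_3^2$, and
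$$(v_1,v_2)=\gamma_3m,\qquad x_1v_1+x_2v_2=-\rho M_3,\qquad
\rho v_3=\gamma_3DP(m)-2PM_3 .$$
Expanding $C(x+tv)$ turns (\ref{HF}) with $a_3=0$ into the stated formulas. They
are analytic on all of $T^*S^2$, so the commutation relations extend across the
equator. On the equator $K=P\,(M_1^2+M_2^2+4M_3^2)$ is positive definite, and
$F_3\not\equiv0$.

In both cases $F$ is odd in momenta and nonzero, hence independent of $H$.
\end{proof}

\section{A criterion for integrability}

Suppose that a net is given on an oriented surface. A {\it cubic chart} is an
embedding $x=(U_1,U_2,U_3)$ of a connected open set into $\{C=0,\ \nabla C\ne0\}$,
where $C$ is a polynomial of degree at most three, such that
$$K=C^{(2)},\qquad F_3=C^{(3)},\qquad X_1=v_1,\qquad X_2=v_2 .$$

\begin{theo} Every point at which $dU_1\wedge dU_2\ne0$ and $(X_1,X_2)\ne0$ lies
in a cubic chart.
\label{loc}
\end{theo}

\begin{proof}
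Take $x_1=U_1$ and $x_2=U_2$ as coordinates. The last equation of (\ref{net})
gives $X_1=\nu p_2$ and $X_2=-\nu p_1$, with $\nu\ne0$. The second gives
$$\frac{\p F_3}{\p p_1}=Np_2-\nu K_{x_2},\qquad
\frac{\p F_3}{\p p_2}=-Np_1+\nu K_{x_1},\qquad N=\sum_j\nu_{x_j}K_{p_j}.$$
Equality of the mixed derivatives means $3N=\nu\sum K_{x_jp_j}$, that is,
$\sum_j\p_j(\nu^{-3}g^{ij})=0$ for $i=1,2$. Hence there is a function
$z(x_1,x_2)$, unique up to an affine summand, whose second derivatives satisfy
\begin{equation}
g^{11}=-\nu^3z_{22},\qquad g^{12}=\nu^3z_{12},\qquad g^{22}=-\nu^3z_{11}.
\label{z}
\end{equation}
Let $\Sigma$ be the graph of $z$. Put $\zeta=x_3-z$ and
$$C=\nu\zeta+\nu_2\zeta^2+\nu_3\zeta^3,$$
where the functions $\nu_2,\nu_3$ of $(x_1,x_2)$ will be chosen below. Then
$v_1=X_1$ and $v_2=X_2$. For a tangent vector $v$,
$$\zeta(x+tv)=-\tfrac12h(v,v)t^2+O(t^3),\qquad h=D^2z .$$
Thus $C^{(2)}=-\frac12\nu h(v,v)=K$, and $h$ is definite. By Lemma \ref{br},
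$C^{(3)}$ and $F_3$ have the same derivatives in $p$, so they coincide.

The same lemma and $\{K,F_3\}=0$ show that $C^{(4)}$ is constant on the ellipses
$h(v,v)={\rm const}$ in each tangent plane. So it is a multiple of $h(v,v)^2$.
The term $\nu_2\zeta^2$ contributes $\frac14\nu_2h(v,v)^2$ to it. We choose
$\nu_2$ so that $C^{(4)}=0$ on $T\Sigma$.

For tangent $v$ and $0\le j\le4$ let
$$T_j(v)=D^4C(e_3^j,v^{4-j}),$$
where an exponent indicates a repeated argument. We have $T_0=0$. Suppose that
$T_j=0$ everywhere on $\Sigma$ for some $j\le2$. Differentiate in a tangent
direction $u$, keeping $v_1,v_2$ fixed. Since $v_3$ then changes at the rate
$h(u,v)$, we obtain
$$D^5C(e_3^j,u,v^{4-j})+(4-j)\,h(u,v)\,T_{j+1}(v)=0 .$$
The first term is the derivative with respect to $v$, in the direction $u$, of
$D^5C(e_3^j,v^{5-j})/(5-j)$. So the form $T_{j+1}(v)\,d\big(h(v,v)\big)$ on the
tangent plane is exact. It follows that $T_{j+1}$ is constant on the ellipses
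$h(v,v)={\rm const}$.

We apply this three times. The function $T_1$ is odd, so $T_1=0$. Next, $T_2$ is
a multiple of $h(v,v)$. The term $\nu_3\zeta^3$ contributes $-6\nu_3h(v,v)$ to
$T_2$ and nothing to $T_0$ or $T_1$, so we can choose $\nu_3$ with $T_2=0$. Then
$T_3=0$, because it is odd. Also $T_4=0$, because $C$ is cubic in $x_3$.

Thus $D^4C=0$ along $\Sigma$. Let $C_0$ be the Taylor polynomial of $C$ of degree
three at a point of $\Sigma$. The derivatives of $C-C_0$ of orders $3,2,1,0$ are
successively constant along $\Sigma$, hence zero. We can therefore replace $C$ by
$C_0$.
\end{proof}

Let $\sgrad f$ denote the $g$-gradient of $f$ turned through a right angle. In a
cubic chart $v_i=\mu\sgrad x_i$ for a nowhere vanishing function $\mu$. By
(\ref{z}), where $\Sigma$ is a graph,
$\mu^{-2}=\nu^{-2}\det(g^{ij})=\nu^4\det D^2z$. Hence everywhere in the chart
\begin{equation}
\mu^{-2}=\Lambda,\qquad
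\Lambda=\langle{\rm adj}(D^2C)\nabla C,\nabla C\rangle . \label{mu}
\end{equation}
The polynomial $\Lambda$ equals $|\nabla C|^4$ times the Euclidean Gaussian
curvature of the level surface of $C$.

For any nowhere vanishing function $\mu$, consider the linear equation
\begin{equation}
\{K,\mu\sgrad f\}+\{f,F_3\}=0 \label{L}
\end{equation}
for a function $f$. Its left side is a quadratic form in momenta. The trace-free
part of (\ref{L}) expresses the trace-free Hessian of $f$ linearly in terms of
$df$. Taking the divergence then expresses $d\Delta f$ linearly in terms of $df$
and $\Delta f$. So the solutions of the trace-free part correspond, by
$f\mapsto(f,df,\Delta f)$, to the parallel sections of a linear connection of
rank four.

\begin{coro} In a cubic chart this connection is flat, and the solutions of
(\ref{L}) are exactly the affine functions of $x$. On a connected overlap, two
cubic charts differ by adding an affine function of $x_1,x_2$ to $x_3$, and this
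change identifies their polynomials.
\label{aff}
\end{coro}

\begin{proof}
By Lemma \ref{br} the functions $1,x_1,x_2,x_3$ solve (\ref{L}). They are
linearly independent because the surface is not planar. This proves the first
statement. The function $\mu$ is determined by $X_i=\mu\sgrad U_i$, so two charts
differ by an affine map. It has the stated form by (\ref{z}), which applies on a
dense set. Finally, the fields $v_i$ determine $\nabla C$ along the surface. The
difference of the two polynomials therefore has two double zeros on every chord
of a strictly convex piece of surface, and so it vanishes.
\end{proof}

\begin{coro} Suppose that at a point $q$ we have $dU_i\ne0$ and $X_i\ne0$ for some
$i$, and that $dU_1\wedge dU_2$ does not vanish to infinite order at $q$. Then
$q$ lies in a cubic chart.
\label{ext}
\end{coro}

\begin{proof}
Let $i=1$. Since $X_1(U_1)=0$, near $q$ we have $X_1=\mu\sgrad U_1$ with a smooth
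$\mu\ne0$. Theorem \ref{loc} applies on a dense subset of a neighbourhood of $q$.
By continuity the connection is flat near $q$, its four-dimensional space $V$ of
solutions satisfies all of (\ref{L}), and $U_2\in V$ with $X_2=\mu\sgrad U_2$.

Choose $f\in V$ with $dU_1\wedge df\ne0$ at $q$. Apply Theorem \ref{loc} to
$U_1,f$ and the fields $X_1,\mu\sgrad f$. The coordinates of the resulting chart,
together with $1$, span $V$. An affine change of determinant one makes the first
two coordinates equal to $U_1$ and $U_2$.
\end{proof}

\section{The classification}

\begin{theo} Every net on $S^2$ is carried by a diffeomorphism to one of the nets
of Theorem \ref{ex}, in the following sense. The functions $K$ and $F_3$ become
constant multiples of those of system {\rm I} or {\rm II}. The potentials
$U_1,U_2$ become affine functions of $x$ in case {\rm I}, and of
$\gamma_1,\gamma_2$ in case {\rm II}.
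\label{main}
\end{theo}

\begin{proof}
Call a point {\it regular} if it lies in a cubic chart. An integral of the
geodesic flow which is polynomial in momenta and vanishes over an open set
vanishes identically. Indeed, from any point an open set of geodesics reaches the
given open set. If $X_1=X_2=0$ throughout $\{dU_1\wedge dU_2\ne0\}$, then
(\ref{net}) gives $F_3=0$ there, which is therefore impossible. So regular points
exist by Theorem \ref{loc}.

Let $W$ be a component of the regular set and $\widetilde W$ its universal cover.
By Corollary \ref{aff} the charts continue to a map $x:\widetilde W\to\Sigma$.
Here $\Sigma$ is a component of $\{C=0,\ \Lambda>0\}$ for one fixed polynomial
$C$. This map is a local isometry for the metric defined on $\Sigma$ by
$C^{(2)}$.

\medbreak
{\it Step 1: $x$ is a covering.} Let a smooth path $c:[0,1]\to\Sigma$ be lifted
over $[0,T)$. The projection of the lift to $S^2$ has finite length, so it
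converges to a point $q$. By continuity, the norms of $dU_i$, of $X_i$ and of all
covariant derivatives of $dU_1\wedge dU_2$ at $q$ equal those of $dx_i$, $v_i$
and the derivatives of $dx_1\wedge dx_2$ at $c(T)$. At $c(T)$ we have $dx_i\ne0$
and $v_i\ne0$ for some $i\le2$. The form $dx_1\wedge dx_2$ is analytic and not
identically zero on $\Sigma$. By Corollary \ref{ext} the point $q$ is regular, so
the lift extends. Thus $x$ is a covering of $\Sigma$.

\medbreak
{\it Step 2: $\Sigma$ is convex.} Write $F_3=\sum F^{ijk}p_ip_jp_k$ with a
symmetric tensor, and put $Y^k=\sum g_{ij}F^{ijk}$. The double trace of
$\{K,F_3\}=0$ is ${\rm div}\,Y=0$. So $Y=\sgrad\Theta$ for a smooth function
$\Theta$ on $S^2$. The trace of (\ref{L}) is ${\rm div}(\mu\sgrad f)=3Y(f)$.
Applied to $f=x_1,x_2,x_3$, it gives $\sgrad\mu=-3Y$. Hence $\mu+3\Theta$ is
constant on $W$, and $\mu$ is bounded there.

By (\ref{mu}), $\Lambda$ has a positive lower bound on $\Sigma$, so $\Sigma$ is
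closed in $\R^3$. The Hadamard--Stoker theorem \cite{St} states that a complete
connected surface of positive curvature in $\R^3$ bounds a convex set and is
diffeomorphic to a sphere or a plane. Hence $x:\widetilde W\to\Sigma$ is a
diffeomorphism.

If $\Sigma$ is compact, it is an oval and $W=S^2$. Since $F_3\not\equiv0$, the
degree of $C$ is three, and we are in case I.

\medbreak
{\it Step 3: the noncompact case.} The functions $x_1=U_1$ and $x_2=U_2$ are
bounded on $\Sigma$. So the convex set bounded by $\Sigma$ contains a ray
parallel to the $x_3$-axis, which we may take to point upwards. As $\Sigma$
contains no segments, it is the graph of a function $z$ over a bounded convex
open set $\Omega$. As $\Sigma$ is closed, $z\to+\infty$ at $\p\Omega$. In
particular $(U_1,U_2)$ is injective on $\widetilde W$, so $\widetilde W=W$.

The leading coefficient of $C$ as a polynomial in $x_3$ has degree at most two
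and vanishes on $\p\Omega$. Hence it has degree exactly two, $\p\Omega$ is an
ellipse, and $C$ has degree one in $x_3$. An affine change and a rescaling bring
$C$ to the form (\ref{nodal}). If $P$ vanished at a point of the unit circle,
then $z=P/\rho$ would be bounded on the corresponding radius. So $P>0$ on the
circle. Thus $W$ is isometric to an open hemisphere of system II, with
$U_i=\gamma_i$ after the affine change.

\medbreak
{\it Step 4: gluing.} The reflection $\gamma_3\mapsto-\gamma_3$ is an isometry of
system II, so its equator is a geodesic. Our isometry maps geodesics to
geodesics, and hence extends smoothly to the closed hemisphere. The extension is
injective because $(\gamma_1,\gamma_2)$ is. So $W$ is a disc bounded by a simple
closed geodesic $\Gamma$.

On $\Gamma$ both $dU_1\wedge dU_2$ and $(X_1,X_2)=\gamma_3(M_1,M_2)$ vanish to
exactly first order. The points of $\Gamma$ are therefore not regular, while the
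nearby points on the other side are regular by Theorem \ref{loc}. By Steps 1--3
these points lie in a second hemisphere $W'$ of type II. Its boundary is again
$\Gamma$, so $S^2=W\cup\Gamma\cup W'$.

Use Fermi coordinates along $\Gamma$. On each side, $g$, $U_1$ and $U_2$ are
restrictions of analytic functions which are even in the normal coordinate.
Smoothness across $\Gamma$ makes their Taylor series agree. Hence near $\Gamma$
the reflection in $\Gamma$ preserves $g$, $U_1$ and $U_2$. The coefficients of
$K$ in the coordinates $U_1,U_2$ are rational functions on $W$ and on $W'$, so
they agree everywhere. This identifies $(S^2,g,U_1,U_2)$ with system II. The two
cubic integrals of the geodesic flow agree over $W$, hence everywhere.
\end{proof}

For metrics of revolution the existence of a net can be proved instead of
assumed. We write $g=\lambda(y)(dy^2+d\varphi^2)$, where $e^{\pm(y+i\varphi)}$
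are smooth coordinates at the poles.

\begin{theo} Let $g$ be a metric of revolution on $S^2$, and let $U$ be any smooth
function with $U_\varphi\not\equiv0$. Suppose that $K+U$ has a cubic integral
whose part $F_3$ does not depend on $\varphi$. Then $K+U$ is equivalent either to
the case of Goryachev--Chaplygin or to system {\rm I} on the oval $|x_3|\le1$ of
\begin{equation}
C=(1+\varepsilon x_3)(x_1^2+x_2^2)-(1-x_3^2)(1+\delta x_3), \label{rot}
\end{equation}
with $U=x_1+bx_3$, $b\in\R$, $|\varepsilon|<1$, $|\delta|<1$ and
$(\varepsilon,\delta)\ne(0,0)$. Conversely, all these systems satisfy the
hypotheses.
\label{rev}
\end{theo}

The systems (\ref{sel}) other than the classical case occur here with $b=0$. The
hypothesis on $F_3$ holds automatically unless the geodesic flow of $g$ has a
cubic integral independent of $K$ and $p_\varphi$. These exceptional,
superintegrable metrics are described in \cite{MS,DMPS}.

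\medbreak
\begin{proof}
The parts of $F_3$ which are even and odd in $p_y$ commute with $K$ separately,
by the symmetry $\varphi\mapsto-\varphi$. The odd part vanishes, since
$\inf|p_y|=0$ on every geodesic with $p_\varphi\ne0$. The even part has the form
$\alpha(y)p_\varphi^3+\beta(y)p_\varphi K$, and $\{K,F_3\}=0$ makes $\alpha$ and
$\beta$ constant. We may assume that $\beta=0$ or $\beta=1$. Write
$$F=\alpha p_\varphi^3+\beta p_\varphi H+Z,\qquad Z=\chi p_y+\eta p_\varphi,
\qquad \sigma=\beta+6\alpha\lambda .$$
Then $\{K,Z\}=U_\varphi(3\alpha p_\varphi^2+\beta K)$, that is,
\begin{equation}
\chi_y+\frac{\lambda'}{2\lambda}\chi=\frac\beta2U_\varphi,\qquad
\eta_y+\chi_\varphi=0,\qquad
\eta_\varphi+\frac{\lambda'}{2\lambda}\chi=\frac\sigma2U_\varphi . \label{three}
\end{equation}
Eliminating $U_\varphi$, we find for the Fourier coefficients in $\varphi$
\begin{equation}
\eta_k'=-ik\chi_k,\qquad ik\beta\eta_k=\sigma\chi_k'+\tfrac12\sigma'\chi_k .
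\label{four}
\end{equation}
Consequently $\beta|\eta_k|^2-\sigma|\chi_k|^2$ is constant.

Let $|k|\ge2$. Near the pole $w=e^{y+i\varphi}=0$, the $w$-component of $Z$ is
$$w(\chi+i\eta)=c_0+c_1w+c_2\bar w+O(|w|^2).$$
Here $c_2=0$, because $U_\varphi$, and with it $\{K,Z\}$, vanishes at the pole.
Thus $\chi_k,\eta_k\to0$ at this pole, and likewise at the other. It follows that
$\beta|\eta_k|^2=\sigma|\chi_k|^2$.

If $\beta=0$, this gives $\chi_k=0$, and then $\eta_k=0$ by (\ref{four}). If
$\beta=1$, it gives $\eta_k=0$ wherever $\sigma\le0$. On a maximal interval with
$\sigma>0$ introduce $s$ by $ds=dy/\sqrt\sigma$. Equations (\ref{four}) become
$d^2\eta_k/ds^2=k^2\eta_k$. So $|\eta_k|^2$ is convex in $s$ and tends to zero at
both ends, and it must vanish. In either case $\chi_k=\eta_k=0$, and by
(\ref{three}) the $k$-th harmonic of $U$ is zero.

We can now write $U=U_0+U_++U_-$ and $X=X_0+X_++X_-$, with harmonics $0$ and
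$\pm1$. Each pair of corresponding harmonics satisfies the second equation of
(\ref{basic}). By (\ref{three}), $\sqrt\lambda\,\chi_0$ is constant. It tends to
zero at the poles, so $\chi_0=0$ and $X_0(U_0)=0$. The harmonics of $X(U)=0$ are
then
$$X_+(U_+)=0,\qquad X_+(U_-)+X_-(U_+)=0,\qquad X_0(U_+)+X_+(U_0)=0 .$$
Put $U_+=u(y)e^{i\varphi}=U_1+iU_2$ and $X_+=X_1+iX_2$. The first two equations
say that $X_i(U_j)+X_j(U_i)=0$. Moreover
$dU_1\wedge dU_2=\frac12(|u|^2)'dy\wedge d\varphi\not\equiv0$, because $u$ is
nonzero and vanishes at the poles. So we have a net, and Theorem \ref{main}
applies. The third equation gives $X_0=\mu\sgrad U_0$ on the regular set. Hence
$U_0$ solves (\ref{L}) and is an affine function of $x$.

The rotations preserve $K$, $F_3$ and $\mu$. They therefore act on the solutions
of (\ref{L}), rotating $x_1=U_1$ and $x_2=U_2$. By averaging we make $x_3$
invariant. Then $U_0$ is an affine function of $x_3$. The polynomial $C$ is
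invariant too, since it is determined by the fields $v_i$, as in Corollary
\ref{aff}. So $C=l(x_3)(x_1^2+x_2^2)-f(x_3)$ with $\deg l\le1$ and $\deg f\le3$.

In case I place the poles at $x_3=\pm1$, so that $f=(1-x_3^2)\,n(x_3)$. At the
poles $n\ne0$ because $\nabla C\ne0$, and $l\ne0$ because $K$ is definite. For
$|x_3|<1$, a zero of one of $l,n$ would be a zero of both. Then $\{C=0\}$ would
contain a plane meeting the oval, which is impossible. Rescaling gives
(\ref{rot}).

In case II the polynomial $P$ is radial, and a shift of $x_3$ makes it constant.
Since $x_3$ is unbounded, $U_0$ is constant. This is the case of
Goryachev--Chaplygin. The converse follows from Theorem \ref{ex}.
\end{proof}

It remains to show that our cubic integrals are essential and to count the
parameters. We use two facts about a metric on $S^2$ whose geodesics are all
closed: they have a common length $l$ \cite{GG}, and the area equals $l^2/\pi$
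\cite{We}.

\begin{lem} Let $H=K+U$ be analytic on $T^*S^2$, with $U$ nonconstant. If two
analytic functions $F,G$ commute with $H$, then $dH\wedge dF\wedge dG\equiv0$. If
moreover $dH\wedge dF\not\equiv0$, then $\{F,G\}=0$.
\label{nosuper}
\end{lem}

\begin{proof}
Suppose that $dH\wedge dF\wedge dG\not\equiv0$, and put $E_0=\max U$. By Sard's
theorem the proper map $(H,F,G)$ attains regular values with $H=E>E_0$
arbitrarily close to $E_0$. The fibres near such a value consist of periodic
orbits. In this family the action $l=\oint p\,dq$ depends only on the energy, and
the period is $l'(E)$. By analyticity the flow at time $l'(E)$ is the identity on
the whole energy level, for all $E$ in a small interval.

So all geodesics of the Jacobi metric $2(E-U)g$ are closed, of length $l(E)$, and
$$l(E)^2=2\pi\int_{S^2}(E-U)\,dA .$$
As $E$ approaches $E_0$, the action stays away from zero and the period stays
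bounded. But the orbit through a maximum point of $U$ then converges to an
equilibrium, uniformly on bounded time intervals. Its action tends to zero, a
contradiction.

For the last assertion note that, on a dense set, $dG$ is a combination of $dH$
and $dF$.
\end{proof}

\begin{theo} Let $a\ne0$.

1. System {\rm II} has no integral of degree one or two. System {\rm I} has one
if and only if a nontrivial one-parameter group of affine maps preserves $C$,
$\Sigma$ and $U$. In particular, the systems of Theorem \ref{rev} have none.

2. Suppose that the cubic part of $C$ does not vanish identically on the plane
$a^\perp$. Then system {\rm I} is not equivalent to a system {\rm II}. It is
equivalent to another system {\rm I} only if an affine map identifies the ovals,
the polynomials up to a factor, and the potentials up to a factor and an additive
constant. Consequently family {\rm I} has nine essential parameters.
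\end{theo}

\begin{proof}
The coefficients of a polynomial integral satisfy an analytic linear system of
finite type. So they are analytic, and Lemma \ref{nosuper} applies.

1. Let $G=G_2+G_0$ be an even quadratic integral. On some open set $G_2$ is not
proportional to $K$. There the classical normal form (see \cite{BF}) gives
coordinates in which, up to a constant factor in $G$,
$$H=\frac{p_1^2+p_2^2+u_1(q_1)+u_2(q_2)}{f_1(q_1)+f_2(q_2)},\qquad
G=p_1^2+u_1-f_1H .$$
The part of degree zero of $\{F,G\}=0$ is $X(G_0)=0$. Together with $X(U)=0$ this
gives
$$0=dG_0\wedge dU=(f_1+f_2)\,U_{q_1}U_{q_2}\,dq_1\wedge dq_2 .$$
On a smaller set we may assume $U_{q_2}=0$ and $U_{q_1}\ne0$. Then $u_2'=f_2'U$
forces $f_2'=u_2'=0$. So $\p/\p q_2$ is a Killing field preserving $U$. A local
Killing field on a simply connected analytic Riemannian manifold extends globally
\cite{No}. Hence it suffices to consider a linear integral $Z$.

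By Lemma \ref{nosuper} the flow of $Z$ preserves $K$, $U$, $F_3$ and $X$. In case
II it preserves the zero set of $X=\gamma_3(a_1M_1+a_2M_2)$, which is the
equator. Since $U$ is not constant on any arc of the equator, $Z$ vanishes there.
A Killing field vanishing on a curve is zero.

In case I the flow preserves $\mu$ and equation (\ref{L}). By Corollary \ref{aff}
it acts by affine maps, and these preserve $C$. Conversely, a one-parameter group
of affine maps preserving $\Sigma$ has determinant one. If it preserves $C$ and
$U$, it gives a linear integral.

For (\ref{rot}), the connected group of affine symmetries of $C$ and $\Sigma$ is
compact and contains the rotations about the axis. It cannot be conjugate to
$SO(3)$, which preserves no nonzero cubic form. So it consists of these
rotations, and they do not preserve $U$.

2. We first show that every odd integral $F'$ of degree three is a multiple of
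$F$. As $x$ runs over $\Sigma$, the vector $a\times\nabla C$ takes every
direction in $a^\perp$. So there is a point $q$ at which $F_3$ does not vanish on
the covector $dU$. On $T_q^*\Sigma$ the cubic $F=F_3+X$ is then irreducible.
Indeed, a reducible odd cubic has a homogeneous linear factor. This factor would
divide both $X$ and $F_3$, whereas the zero line of $X$ is spanned by $dU$.

Near $(q,0)$ we have $dH\wedge dF\ne0$, so $F'=f(H,F)$ by Lemma \ref{nosuper}.
Both $F$ and $F'$ vanish on the zero section, whence $f(E,0)=0$. Thus $F'$
vanishes on an arc of the irreducible curve $F=0$ in $T_q^*\Sigma$, and
$F'=\kappa F$ on this fibre. Under $(H,F)$, every neighbourhood of the origin of
the fibre has an image with interior points. So $F'=\kappa F$ on an open set, and
hence everywhere.

An equivalence therefore preserves $F_3$ and $X$ up to constant factors. The
field $X$ has two zeros in case I and a curve of zeros in case II, so the other
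system is of type I. The equivalence preserves $\mu$ up to a factor, and with it
equation (\ref{L}). By Corollary \ref{aff} it is affine and identifies the
polynomials up to a factor.

Finally, the cubic polynomials with an oval form a nonempty open set. Up to a
factor they depend on $19$ parameters, and the direction of $a$ on two more. The
affine group has dimension $12$ and generically a finite stabilizer. This leaves
$19+2-12=9$ parameters.
\end{proof}

We leave open whether every conservative system on $S^2$ with a nonconstant
potential, a cubic integral and no linear integral is equivalent to a system I or
II. By Theorem \ref{main} it would suffice to include each such system in a net.
Theorem \ref{rev} does this for all metrics of revolution except the
superintegrable ones. The corresponding local statement is false. For the
three-particle Calogero system in the centre-of-mass frame, $Y=0$, while the
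factor $\mu$ in $X=\mu\sgrad U$ is homogeneous of degree one and is not constant.
In a cubic chart, however, $\sgrad\mu=-3Y$. A proof would therefore have to use
compactness.

\end{document}
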